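\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\subjclass[2020]{35B44 (primary), 35Q55, 37K35}
\keywords{Calogero--Moser derivative nonlinear Schr\"odinger equation,
quantized blow-up, Darboux transformation}

\title[A short proof of quantized blow-up for CM-DNLS]{A short proof of
quantized blow-up for the Calogero--Moser derivative nonlinear
Schr\"odinger equation}
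\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calogero--Moser derivative nonlinear Schr\"odinger equation is
mass-critical and completely integrable. Jeong and Kim proved that, for each
integer $L\geq1$, it has smooth solutions that blow up at a finite time $T$ by
concentrating a soliton at the scale $(T-t)^{2L}$.

We give a short proof of their theorem. A binary Darboux transformation adds
one soliton to a small smooth solution. The width of this soliton is comparable
to $|\Phi(t,0)|^2$, where $\Phi$ solves a linear Schr\"odinger equation with
smooth coefficients, and a zero of order $2L$ of $\Phi(T,\cdot)$ produces the
rate. The proof needs no modulation analysis, coercivity estimate, bootstrap or
topological argument. It also gives the asymptotic profile in closed form,
together with its exact Sobolev regularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
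\tableofcontents

\section{Introduction}

This paper concerns the Calogero--Moser derivative nonlinear Schr\"odinger
equation
\begin{equation}\label{CM}\tag{CM-DNLS}
  i\partial_tu+\partial_{xx}u+2D_+(|u|^2)u=0,\qquad x\in\R.
\end{equation}
Here $D=-i\partial_x$, $\Pi_+$ is the Fourier multiplier with symbol
$\mathbf 1_{\xi>0}$, and $D_+=D\Pi_+$. Our purpose is to reprove, by a direct
computation, the theorem of Jeong and Kim \cite{JK} on smooth blow-up solutions
with \emph{quantized} rates.

Abanov, Bettelheim and Wiegmann \cite{ABW} obtained \eqref{CM} from the
Calogero--Moser particle system. G\'erard and Lenzmann \cite{GL} developed its
analysis for \emph{chiral} solutions, that is, solutions in the Hardy space
$L^2_+=\Pi_+L^2$, using the Lax operator $\calL_u=D-u\Pi_+\ol u$. The flow
conserves the mass $M(u)=\int|u|^2dx$, and it is invariant under translations,
phase rotations and the $L^2$ scaling. The \emph{soliton} is the static solution
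\[
  \calR(x)=\frac{\sqrt2}{x+i},\qquad M(\calR)=2\pi.
\]

Let us recall some earlier results. De Moura and Pilod \cite{dMP} proved local
well-posedness in $H^s(\R)$ for $s>\frac12$, and Chapouto, Forlano and Laurens
\cite{CFL1,CFL2} reached $s>0$. Chiral $H^1$ solutions of mass at most $2\pi$
are global \cite{GL}, and below this mass Killip, Laurens and Vi\c{s}an
\cite{KLV} extended the flow to $L^2_+$ with the help of an explicit formula.
Slightly above it, Hogan and Kowalski \cite{HK} found solutions with unbounded
Sobolev norms. K.~Kim, T.~Kim and Kwon \cite{KKK} then constructed smooth chiral
solutions that blow up in finite time at the scale $(T-t)^2$, and Jeong and Kim
\cite{JK} obtained all the scales $(T-t)^{2L}$ without chirality. Both works use
modulation analysis. Soliton resolution was proved in \cite{KK}, and the
single-bubble rates were classified in \cite{JKKK}. On the torus, Chen and
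Lenzmann \cite{CL} used the explicit formula to show that finite-gap blow-up has
quantized rates, and they constructed examples with the first rate. Their paper
also reports a companion construction on the line from rational data, which we
know only through that description.

\subsection*{Gauge transform}
The theorem of \cite{JK} is stated for $v=-\G(u)$, where
\[
  \G(u)(x)\coloneqq u(x)\exp\Big(-\frac i2\int_{-\infty}^x|u(y)|^2dy\Big).
\]
In this variable \eqref{CM} takes the reflection invariant form
\begin{equation}\label{GCM}\tag{$\G$-CM}
  i\partial_tv+\partial_{xx}v+|D|(|v|^2)v-\tfrac14|v|^4v=0,
\end{equation}
and the soliton becomes $Q=-\G(\calR)=\sqrt2\,(1+x^2)^{-1/2}$. We write
$[f]_{\lambda,\gamma}=e^{i\gamma}\lambda^{-1/2}f(\cdot/\lambda)$ and
$H^\infty=\bigcap_kH^k(\R)$.

\begin{thm}[Quantized blow-up]\label{thm:main}
Let $L\geq1$ be an integer and let $\delta>0$. There is an even
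$v_0\in H^\infty$ with $M(Q)<M(v_0)<M(Q)+\delta$ such that the solution $v$ of
\eqref{GCM} with $v(0)=v_0$ blows up at a time $T\in(0,\infty)$, and
\begin{equation}\label{eq:main}
  v(t)-[Q]_{\ell(T-t)^{2L},\gamma^*}\to v^*
  \quad\text{in }L^2\quad\text{as }t\uparrow T
\end{equation}
for some $\ell\in(0,\infty)$, $\gamma^*\in\R/2\pi\Z$ and $v^*\in H^1$. The
smooth solution $u=\G^{-1}(-v)$ of \eqref{CM} blows up at the same time, and
\begin{equation}\label{eq:main u}
  u(t)-[\calR]_{\ell(T-t)^{2L},\gamma}\to u^*
  \quad\text{in }L^2\quad\text{as }t\uparrow T
\end{equation}
for some $\gamma\in\R/2\pi\Z$ and $u^*\in L^2$. In addition, $u^*\in H^\infty$,
and $v^*\in H^s$ if and only if $s<2L-\frac12$.
\end{thm}

Apart from its last sentence, this is \cite[Theorem~1.1]{JK}.

\subsection*{Comments on Theorem \ref{thm:main}}\

\emph{1. Method and novelties.}
The proof in \cite{JK}, which is the only earlier one we know, follows the
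solution forward in time. It combines a system of $2L+2$ modulation equations,
coercivity of several linearized operators, higher-order energy bounds, a tail
computation for the data, and Brouwer's theorem in $2L-1$ unstable directions.
We replace all of this by a formula for the solution in terms of functions that
remain smooth across the blow-up time. The only result about \eqref{CM} that we
quote is local existence and uniqueness of smooth solutions.

\emph{2. Sources of the ideas.}
The binary Darboux transformation for the time-dependent Schr\"odinger operator
is classical \cite{MS,BPPP}, and Step~2 in the proof of
Proposition~\ref{prop:darboux} is its usual verification. Our linear system
couples a differential equation in $x$ with a jump relation between holomorphic
functions. Pelinovsky and Grimshaw \cite{PG} introduced a system of this type,
as well as a B\"acklund--Darboux transformation, for the intermediate NLS.
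Taimanov and Tsarev \cite{TT} produced blow-up for the Novikov--Veselov equation
from a vanishing denominator in a Moutard transformation. Prescribing the
regular part of a solution at the blow-up time goes back to Bourgain and Wang
\cite{BW}. What we add is a form of the transformation that attaches a soliton
to a decaying solution of \eqref{CM}, and a choice of data for which this
soliton collapses at a prescribed rate.

\emph{3. Quantized rates.}
The linearized flow at $Q$ is conjugated to the free Schr\"odinger flow in
\cite{KKK}, and it is observed in \cite[Section~3.2]{JK} that the formal
modulation laws make $\lambda^{1/2}e^{-i\gamma}$ a polynomial in $t$. Our
function $\Phi$ is a nonlinear counterpart of these two facts. The exponent $2L$
is even because the scale is, to leading order, the squared modulus of the
smooth function $\Phi(t,0)$. A similar even order of vanishing explains the
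quantization in \cite{CL}.

\emph{4. Asymptotic profile and stability.}
Jeong and Kim expected $v^*\in H^{2L-\frac12-}$. Theorem~\ref{thm:main} confirms
this for the solutions built here and shows that the exponent is sharp for them.
On the other hand, their shooting argument carries information on finite
codimensional stability. That information is not part of the theorem, and we do
not recover it.

\subsection*{Strategy of the proof}
We place the blow-up at $t=0$ and work backward. Given a small smooth solution
$q$ of \eqref{CM}, we solve linear equations for three functions
$\alpha,\beta,\Phi$, and we check that
\[
  u=\frac{\alpha\Phi}{\theta}-q,\qquad \theta=x+i\Pi_+(|\Phi|^2),
\]
solves \eqref{CM} as long as $\theta$ has no real zero. Smallness and symmetry
give $\theta\approx x+\frac i2|\Phi(t,0)|^2$ and $\alpha\approx1$. Near the
origin $u$ is therefore a soliton of width about $\frac12|\Phi(t,0)|^2$. We
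choose $\Phi(0,\cdot)$ with a zero of order $2L$ at the origin. In the equation
for $\Phi$ one time derivative counts as two space derivatives, so
$|\Phi(t,0)|\sim|t|^L$. The limits \eqref{eq:main} and \eqref{eq:main u} then
follow by dominated convergence.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts. The transformation is verified
in Section~\ref{sec:darboux}. In Section~\ref{sec:blowup} we choose the data and
prove Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}

Subscripts $t$ and $x$ denote derivatives, and
$\langle x\rangle=(1+x^2)^{1/2}$. Let $H^k_+=H^k\cap L^2_+$. For an interval
$I$ we set
\[
  X(I)=\bigcap_{k\geq1}C^\infty(I;H^k),\qquad
  X_+(I)=\bigcap_{k\geq1}C^\infty(I;H^k_+).
\]
For $k\geq1$ the spaces $H^k$ and $H^k_+$ are algebras, and hence so are $X(I)$
and $X_+(I)$. For real $h\in L^2$ and for $f\in L^2_+$ we have
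\begin{equation}\label{eq:proj}
  2\Re\Pi_+h=h,\qquad \Pi_+(2\Re f)=f.
\end{equation}
The only real-valued element of $L^2_+$ is zero. We put
$f^\sharp(x)=\ol{f(-x)}$. This operation conjugates the Fourier transform, so it
commutes with $D$ and $\Pi_+$.

\begin{lem}\label{lem:hardy}
Let $0\leq h\in X(I)$, and suppose that $\theta=x+i\Pi_+h$ has no zero on
$I\times\R$. Then $1/\theta\in X_+(I)$.
\end{lem}

\begin{proof}
Locally uniformly in $t$, we have $|\theta|\gtrsim\langle x\rangle$ and every
derivative of $\theta$ is bounded. Hence $1/\theta$ and all its derivatives are
$O(\langle x\rangle^{-1})$, and $1/\theta\in X(I)$. Fix $t$. The Poisson
extension $g$ of $i\Pi_+h$ is holomorphic in the upper half-plane, bounded and
continuous on its closure, and $\Im g\geq0$ by \eqref{eq:proj}. Thus
$\zeta+g(\zeta)$ has no zero for $\Im\zeta\geq0$, and so
$|\zeta+g(\zeta)|\gtrsim1+|\zeta|$ there. Its reciprocal is uniformly bounded in
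$L^2$ on horizontal lines, and the Paley--Wiener theorem gives
$1/\theta(t)\in L^2_+$.
\end{proof}

The next lemma is well known \cite{GL,KKK}.

\begin{lem}\label{lem:gauge}
The map $\G$ is a bijection of $X(I)$, and $u\in X(I)$ solves \eqref{CM} if and
only if $\G(u)$ solves \eqref{GCM}.
\end{lem}

\begin{proof}
Write $w=\G(u)=e^{-i\sigma}u$, where
$\sigma=\frac12\int_{-\infty}^x|u|^2=\frac12\int_{-\infty}^x|w|^2$. This gives
the first claim. Since $2D_+=|D|-i\partial_x$,
\[
  e^{-i\sigma}\big(iu_t+u_{xx}+2D_+(|u|^2)u\big)
  =iw_t+w_{xx}+|D|(|w|^2)w-\tfrac14|w|^4w-Ew,
\]
where $E=\sigma_t+\Im(\ol ww_x)$. If either equation holds, then $w$ solves a
Schr\"odinger equation with a real potential, so
$\partial_t|w|^2+2\partial_x\Im(\ol ww_x)=0$. Integrating over $(-\infty,x)$
gives $E=0$.
\end{proof}

\begin{prop}[Local theory, \cite{dMP}; see also \cite{CFL1,CFL2}]\label{prop:lwp}
For every $q_0\in H^\infty$ there are $\tau>0$ and a solution
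$q\in X([-\tau,\tau])$ of \eqref{CM} with $q(0)=q_0$. Two solutions in $X(I)$
that agree at one time are equal.
\end{prop}

This is local well-posedness in $H^k$, $k\geq1$, together with the usual
persistence of regularity.\footnote{The symmetry $u\mapsto\ol u(-t,-x)$ reverses
time, and the equation supplies the time derivatives. To see that $\tau$ need
not depend on $k$, note that the solution map is smooth on $H^1$ \cite{CFL2} and
commutes with translations. For $q_0\in H^\infty$ the map
$h\mapsto q(\cdot,\cdot+h)$ is therefore smooth with values in
$C([-\tau,\tau];H^1)$. Alternatively, the conserved quantities
$\|\calL_q^kq\|_{L^2}$ \cite{GL,KKK} bound all $H^k$ norms, by induction on $k$,
as long as the $H^1$ norm is bounded.}
By Lemma~\ref{lem:gauge}, the same statement holds for \eqref{GCM}.

\section{The Darboux transformation}\label{sec:darboux}

In this section $I$ is a compact interval containing $0$, and $q\in X(I)$ is any
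solution of \eqref{CM}. We set
\[
  P=i\partial_t+\partial_{xx},\qquad V=2D_+(|q|^2),\qquad
  \sigma=\frac12\int_{-\infty}^x|q|^2dy.
\]
Then $(P+V)q=0$, $V\in X_+(I)$, and $V-\ol V=-2i\partial_x|q|^2$. We will use
the product rule $P(fg)=gPf+fPg+2f_xg_x$.

\subsection{The linear system}

\begin{lem}\label{lem:linear}
Let $\alpha_0,\beta_0\in1+H^\infty_+$ and $\Phi_0\in H^\infty$ satisfy
\begin{equation}\label{eq:compat}
  \Phi_0'=q(0)\beta_0,\qquad \alpha_0=\ol{\beta_0}+iq(0)\ol{\Phi_0}.
\end{equation}
Then there are $\alpha,\beta\in1+X_+(I)$ and $\Phi\in X(I)$, with these values
at $t=0$, such that
\begin{gather}
  i\alpha_t+\alpha_{xx}+V\alpha=0,\qquad -i\beta_t+\beta_{xx}+V\beta=0,
  \label{eq:ab}\\
  \Phi_x=q\beta,\qquad \Phi_t=i(q_x\beta-q\beta_x),\label{eq:Phi}\\
  \alpha=\ol\beta+iq\ol\Phi.\label{eq:jump}
\end{gather}
\end{lem}

\begin{proof}
For $f=\alpha-1$ and $f=\beta-1$, the equations \eqref{eq:ab} read
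$\pm if_t+f_{xx}+Vf=-V$. The free propagator and multiplication by $V(t)$ are
bounded on $H^k$ and preserve $H^k_+$, for each $k\geq1$. Iterating Duhamel's
formula gives a unique solution in $C(I;H^k)$, and it takes values in $H^k_+$.
This defines $\alpha,\beta\in1+X_+(I)$.

By the equation for $\beta$,
\begin{equation}\label{eq:closed}
  (f\beta)_t=i(f_x\beta-f\beta_x)_x\qquad\text{whenever }(P+V)f=0.
\end{equation}
Define $\Phi(t)=\Phi_0+i\int_0^t(q_x\beta-q\beta_x)\,dt'$. By \eqref{eq:closed}
with $f=q$, the difference $\Phi_x-q\beta$ does not depend on $t$. It vanishes
at $t=0$, which proves \eqref{eq:Phi}. It follows from \eqref{eq:Phi} that
\begin{equation}\label{eq:PPhi}
  P\Phi=2q\beta_x,\qquad P\ol\Phi=2\ol{q_x}\,\ol\beta.
\end{equation}
Consequently
\[
  (P+V)(q\ol\Phi)=2\ol\beta\,\partial_x|q|^2,\qquad
  (P+V)\ol\beta=(V-\ol V)\ol\beta=-2i\ol\beta\,\partial_x|q|^2.
\]
So $\ol\beta+iq\ol\Phi\in1+X(I)$ solves the same Cauchy problem as $\alpha$, and
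\eqref{eq:jump} follows by uniqueness.
\end{proof}

\subsection{Adding a soliton}

\begin{prop}\label{prop:darboux}
Let $\alpha,\beta,\Phi$ be as in Lemma~\ref{lem:linear}, and set
$\theta=x+i\Pi_+(|\Phi|^2)$. Then
\begin{equation}\label{eq:theta}
  \Im\theta=\tfrac12|\Phi|^2,\qquad \theta_x=\alpha\beta.
\end{equation}
If $J\subset I$ is an interval and $\theta$ has no zero on $J\times\R$, then
\begin{equation}\label{eq:u}
  u\coloneqq\frac{\alpha\Phi}{\theta}-q
\end{equation}
belongs to $X(J)$ and solves \eqref{CM}. Moreover,
\begin{equation}\label{eq:mass gauge}
  M(u)=M(q)+2\pi,\qquad -\G(u)=e^{-i\sigma}\frac{\theta}{|\theta|}\,u.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We compute the derivatives of $\theta$. The first identity in
\eqref{eq:theta} comes from \eqref{eq:proj}. By \eqref{eq:jump} and
\eqref{eq:Phi} we have $\alpha\beta=|\beta|^2+i\ol\Phi\Phi_x$, so
$\Im(\alpha\beta)=\frac12\partial_x|\Phi|^2=\Im\theta_x$. Hence
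$\theta_x-\alpha\beta$ is a real-valued element of $L^2_+$, and it vanishes. Now
\eqref{eq:closed} with $f=\alpha$ shows that
$\theta_t-i(\alpha_x\beta-\alpha\beta_x)$ is constant in $x$. It lies in $L^2$,
so it vanishes as well. Therefore
\begin{equation}\label{eq:Ptheta}
  P\theta=2\alpha\beta_x.
\end{equation}

\textbf{Step 2.} We derive a linear equation for $u$. From now on $t\in J$.
Lemma~\ref{lem:hardy} gives $u\in X(J)$ and $\theta_x/\theta\in X_+(J)$. Put
\[
  m=\alpha/\theta,\qquad W=2(\theta_x/\theta)_x=2(m\beta)_x.
\]
By \eqref{eq:theta}, \eqref{eq:Ptheta}, \eqref{eq:Phi} and \eqref{eq:PPhi}, both
pairs $(\Omega,f)=(\theta,\alpha)$ and $(\Omega,f)=(\Phi,q)$ satisfy
$\Omega_x=f\beta$ and $P\Omega=2f\beta_x$. For either pair the product rule
gives
\[
  (P+V)(m\Omega)=\Omega\,(P+V)m+Wf.
\]
For the first pair the left side is $(P+V)\alpha=0$, so $(P+V)m=-Wm$. For the
second pair we then get $(P+V)(m\Phi)=-Wm\Phi+Wq=-Wu$. Since $(P+V)q=0$,
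\begin{equation}\label{eq:linear u}
  (P+V+W)u=0.
\end{equation}

\textbf{Step 3.} We identify the potential $V+W$. By \eqref{eq:jump} and
\eqref{eq:theta},
\[
  \ol q\,\alpha\Phi=i\alpha(\ol\alpha-\beta)=i(|\alpha|^2-\theta_x),\qquad
  2\Re\frac i\theta=\frac{|\Phi|^2}{|\theta|^2}.
\]
Expanding the square in \eqref{eq:u}, we find
\begin{equation}\label{eq:density}
  |u|^2-|q|^2
  =\frac{|\alpha|^2|\Phi|^2}{|\theta|^2}
   -2\Re\frac{i(|\alpha|^2-\theta_x)}{\theta}
  =2\Re\frac{i\theta_x}{\theta}.
\end{equation}
As $i\theta_x/\theta\in L^2_+$, \eqref{eq:proj} gives
$\Pi_+(|u|^2-|q|^2)=i\theta_x/\theta$. Thus $2D_+(|u|^2)=V+W$, and
\eqref{eq:linear u} is \eqref{CM}.

Finally, $\theta$ is nonzero, $\Im\theta\geq0$, and $\theta-x$ is bounded. So
$\arg\theta\in[0,\pi]$ is smooth, with limit $\pi$ at $x=-\infty$ and limit $0$
at $x=+\infty$. The right side of \eqref{eq:density} equals
$-2\partial_x\arg\theta$. Hence
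$\frac12\int_{-\infty}^x|u|^2dy=\sigma+\pi-\arg\theta$, which gives
\eqref{eq:mass gauge}.
\end{proof}

\section{Blow-up solutions}\label{sec:blowup}

\subsection{Data at the blow-up time}
Fix $L\geq1$. For small $\eps>0$, define
\begin{equation}\label{eq:data}
  \phi_0=\eps x^{2L}e^{-x^2},\qquad
  \beta_0=\big(1-D_+(\phi_0^2)\big)^{1/2},\qquad
  z_0=\frac{\phi_0'}{\Re\beta_0}.
\end{equation}
We take $\eps$ so small that $|D_+(\phi_0^2)|\leq\frac14$ and the binomial
series for $\beta_0-1$ converges in the algebra $H^1_+$. Then
$\Re\beta_0\geq\frac12$, and the chain rule gives $\beta_0\in1+H^\infty_+$.
Since $\phi_0^2$ is real and even, $\beta_0^\sharp=\beta_0$. In particular
\[
  a\coloneqq\beta_0(0)>0,
\]
and $z_0\in H^\infty$ is real and odd, with $0<\|z_0\|_{L^2}\lesssim_L\eps$. By
\eqref{eq:proj} we have $\Im(\beta_0^2)=\phi_0\phi_0'$, that is,
$\Im\beta_0=\frac12z_0\phi_0$. Now set
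\[
  \sigma_0=\frac12\int_{-\infty}^xz_0^2\,dy,\qquad
  q_0=e^{i\sigma_0}z_0,\qquad \Phi_0=e^{i\sigma_0}\phi_0,\qquad
  \alpha_0=\beta_0.
\]
These functions satisfy \eqref{eq:compat}, because
\[
  \Phi_0'=e^{i\sigma_0}\big(\phi_0'+\tfrac i2z_0^2\phi_0\big)
  =q_0(\Re\beta_0+i\Im\beta_0),\qquad
  iq_0\ol{\Phi_0}=2i\Im\beta_0=\alpha_0-\ol{\beta_0}.
\]

Let $q$ be the solution on $I=[-\tau,\tau]$ with $q(0)=q_0$ given by
Proposition~\ref{prop:lwp}, and let $\sigma,\alpha,\beta,\Phi,\theta$ be the
associated functions from Section~\ref{sec:darboux}. At $t=0$ we have
$|\theta_x-1|=|\beta_0^2-1|\leq\frac14$. After decreasing $\tau$,
\begin{equation}\label{eq:slope}
  |\theta_x-1|\leq\tfrac12\qquad\text{on }I\times\R.
\end{equation}

\subsection{Symmetry and order of vanishing}

\begin{lem}\label{lem:sym}
For $t\in I$, the functions $|\theta|$ and $e^{-i\sigma}(\alpha\Phi-q\theta)$
are even in $x$, and $\theta(t,0)=\frac i2|\Phi(t,0)|^2$.
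\end{lem}

\begin{proof}
Let $z=e^{-i\sigma}q=\G(q)$ and $\phi=e^{-i\sigma}\Phi$. Both $z(t,x)$ and
$-z(t,-x)$ solve \eqref{GCM} with datum $z_0$, so $z$ is odd. Hence $|q|^2$ is
even and $V^\sharp=V$. It follows that $\beta^\sharp$ solves the same Cauchy
problem as $\alpha$. So $\alpha=\beta^\sharp$, and $\beta+\ol\alpha$ is even. By
\eqref{eq:Phi} and \eqref{eq:jump},
\[
  \phi_x=z\big(\beta-\tfrac i2\ol z\phi\big)=\tfrac12z(\beta+\ol\alpha)
\]
is odd. Thus $\phi$ and $|\Phi|^2$ are even, and $\theta^\sharp=-\theta$.
Together with \eqref{eq:theta}, this proves the two claims about $\theta$. For
$N=e^{-i\sigma}(\alpha\Phi-q\theta)=\alpha\phi-z\theta$, we obtain from
\eqref{eq:jump} and \eqref{eq:theta}
\[
  N(t,x)-N(t,-x)=(\alpha-\ol\beta)\phi-z(\theta-\ol\theta)
  =iz|\phi|^2-iz|\phi|^2=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:order}
As $t\to0$, we have $\Phi(t,0)=ct^L+O(|t|^{L+1})$, where
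\[
  c=i^L\eps\,e^{i\sigma_0(0)}\frac{(2L)!}{L!}\neq0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:theta} and \eqref{eq:slope}, $\beta$ has no zero. Since
$q=\Phi_x/\beta$, the first equation in \eqref{eq:PPhi} reads
$\Phi_t=i\Phi_{xx}+b\Phi_x$ with the smooth coefficient $b=-2i\beta_x/\beta$. By
induction on $j$,
\[
  \partial_t^j\Phi=i^j\partial_x^{2j}\Phi+\sum_{k<2j}b_{jk}\,\partial_x^k\Phi
\]
with smooth functions $b_{jk}(t,x)$. Now
$\Phi_0=\eps e^{i\sigma_0(0)}x^{2L}+O(|x|^{2L+1})$. Hence
$\partial_t^j\Phi(0,0)=0$ for $j<L$, and $\partial_t^L\Phi(0,0)=L!\,c$. Taylor's
formula completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We construct the solution on an interval $[-T,0)$. A time translation then gives
the theorem, with $v(-T)$ as the initial datum.

\textbf{Step 1.} We define the solution. Set
\[
  \ell=\frac{|c|^2}{2a^2},\qquad \lambda(t)=\ell t^{2L},\qquad
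  e^{i\gamma}=(-1)^L\frac{c}{|c|},\qquad F=\alpha\Phi.
\]
Since $\alpha(0,0)=a$, Lemmas~\ref{lem:sym} and~\ref{lem:order} give
\begin{equation}\label{eq:limits}
  \frac{\theta(t,0)}{\lambda(t)}\to ia^2,\qquad
  \frac{F(t,0)}{\lambda(t)^{1/2}}\to\sqrt2\,a^2e^{i\gamma}
  \qquad\text{as }t\uparrow0.
\end{equation}
By \eqref{eq:slope}, $|\theta(t,x)-\theta(t,0)-x|\leq\frac12|x|$. Also
$|x|\leq|x+\theta(t,0)|$, because $\theta(t,0)$ is purely imaginary. So, for
$T\in(0,\tau]$ small enough,
\begin{equation}\label{eq:lower}
  |\theta(t,x)|\geq\tfrac12|x+\theta(t,0)|\gtrsim|x|+\lambda(t)
  \qquad\text{on }[-T,0]\times\R.
\end{equation}
Proposition~\ref{prop:darboux} therefore applies with $J=[-T,0)$. The function
$u=F/\theta-q\in X(J)$ solves \eqref{CM}, and
\[
  v\coloneqq-\G(u)=\omega u=\frac{e^{-i\sigma}(\alpha\Phi-q\theta)}{|\theta|},
  \qquad \omega\coloneqq e^{-i\sigma}\frac{\theta}{|\theta|},
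\]
belongs to $X(J)$ and solves \eqref{GCM}. By Lemma~\ref{lem:sym}, $v$ is even.
Its mass is $2\pi+\|z_0\|_{L^2}^2$, which lies in $(M(Q),M(Q)+\delta)$ when
$\eps$ is small. By \eqref{eq:limits},
$|v(t,0)|=|u(t,0)|\sim\lambda(t)^{-1/2}\to\infty$ as $t\uparrow0$. Hence the
$H^1$ norms of $u$ and $v$ blow up at $t=0$.

\textbf{Step 2.} We prove \eqref{eq:main u} and \eqref{eq:main}. Split $u=B+r$,
where
\[
  B(t,x)=\frac{F(t,0)}{\theta(t,x)},\qquad
  r(t,x)=\frac{F(t,x)-F(t,0)}{\theta(t,x)}-q(t,x).
\]
Since $F$ and $F_x$ are bounded, $|F(t,x)-F(t,0)|\lesssim\min(|x|,1)$. By
\eqref{eq:lower}, the quotient in $r$ is $O(\langle x\rangle^{-1})$ uniformly in
$t$. It converges for every $x\neq0$, and $F(0,0)=0$. Dominated convergence
gives
\begin{equation}\label{eq:r}
  r(t)\to u^*\coloneqq\frac{\beta_0\Phi_0}{\theta(0,\cdot)}-q_0
  \qquad\text{in }L^2.
\end{equation}
Next, $\theta_x(0,0)=a^2$. For fixed $y\in\R$ and $\lambda=\lambda(t)$, it
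follows that
\[
  \frac{\theta(t,\lambda y)}{\lambda}
  =\frac{\theta(t,0)}{\lambda}+y\int_0^1\theta_x(t,s\lambda y)\,ds
  \to a^2(y+i).
\]
The left side has modulus $\gtrsim\langle y\rangle$ by \eqref{eq:lower}. So
\eqref{eq:limits} and dominated convergence give
\begin{equation}\label{eq:B}
  \lambda^{1/2}B(t,\lambda y)\to\frac{\sqrt2\,e^{i\gamma}}{y+i}
  =e^{i\gamma}\calR(y)\qquad\text{in }L^2(dy).
\end{equation}
The rescaling is an isometry of $L^2$, so \eqref{eq:r} and \eqref{eq:B} prove
\eqref{eq:main u}.

The factor $\omega$ has modulus one. It satisfies $\omega(t,x)\to\omega(0,x)$
for $x\neq0$, and
$\omega(t,\lambda y)\to e^{-i\sigma_0(0)}(y+i)/|y+i|$ for every $y$. Multiplying
\eqref{eq:r} and \eqref{eq:B} by it and using dominated convergence once more,
we obtain \eqref{eq:main} with
\[
  \gamma^*=\gamma-\sigma_0(0),\qquad v^*=\omega(0,\cdot)\,u^*.
\]

\textbf{Step 3.} We determine the regularity of the profiles. Since
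$\theta(0,0)=0$, we can write $\theta(0,x)=x\kappa(x)$ with
$\kappa(x)=\int_0^1\beta_0(sx)^2ds$. All derivatives of $\kappa$ are bounded,
$|\kappa-1|\leq\frac14$, and $\kappa(0)=a^2$. By \eqref{eq:data} and
\eqref{eq:r},
\[
  u^*=e^{i\sigma_0}\Big(\frac{\beta_0}{\kappa}\,\eps x^{2L-1}e^{-x^2}-z_0\Big)
  \in H^\infty,\qquad
  v^*=\sgn(x)\,g,\quad
  g\coloneqq e^{-i\sigma_0}\frac{\kappa}{|\kappa|}u^*\in H^\infty.
\]
Near the origin $z_0=2L\eps a^{-1}x^{2L-1}+O(x^{2L})$, and hence
\[
  g=-(2L-1)\eps a^{-1}x^{2L-1}+O(x^{2L}).
\]
Therefore $\partial_x^kv^*=\sgn(x)\,\partial_x^kg$ as distributions for
$k\leq2L-1$, and $v^*\in H^{2L-1}\subset H^1$. Finally, $\partial_x^{2L-1}v^*$
is the sum of an $H^1$ function and a nonzero multiple of $\sgn(x)e^{-|x|}$. The
latter has Fourier transform $-2i\xi/(1+\xi^2)$, so it lies in $H^s$ exactly
when $s<\frac12$. Thus $v^*\in H^s$ exactly when $s<2L-\frac12$. \qed

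\end{document}
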